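\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dG}{d_{G^*}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\hG}{\widehat{\Gamma}}

\begin{document}
\title{The noise threshold for recovering the metric behind a perturbed network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An observed network is often modeled as a proximity graph $G^*$ of points sampled from a hidden space, with each edge deleted with probability $p$ and each non-edge inserted with probability $q$. For doubling measures on geodesic spaces, Parthasarathy, Sivakoff, Tian and Wang recovered the shortest path metric of $G^*$ within a factor of $2$ when $p\le 1/4$ and $q$ is small.

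We determine how much noise can be tolerated, including the leading constant, for all $p,q$ and all densities with degrees $\omega(\ln n)$. Above an explicit threshold, all distances can be recovered within a factor of $1+\eps$ and an additive error of $6$, on every such space. Below it, no constant factor is possible even on a circle. When the signal exceeds the threshold by a large enough constant factor, we construct a graph $\tG\supseteq G^*$ with $d_{\tG}\le \dG\le\lceil(1+\eps)d_{\tG}\rceil$. This construction takes polynomial time down to the order of the spectral threshold, a range that contains the one treated by Parthasarathy et al.
\end{abstract}

\section{Introduction}

Distances in a network are useful largely because they reflect distances in an underlying feature space. They are also fragile. As the small-world model of Watts and Strogatz \cite{WS} shows, a few random edges can collapse the shortest path metric of a geometric graph. It is natural to ask when this damage can be undone.

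Parthasarathy, Sivakoff, Tian and Wang \cite{PSTW} posed the question in the following model. The true graph $G^*$ is the $r$-neighborhood graph of $n$ points drawn from a doubling measure on an unknown geodesic space. The observed graph $G$ arises by deleting edges with probability $p$ and inserting non-edges with probability $q$. Suppose that balls of radius $r/2$ have mass at least $s=\omega(\ln n/n)$. Their main theorem says that filtering edges by the Jaccard index gives a $2$-approximation of the metric $\dG$, under conditions that require $p\le1/4$ and $q\le\min\{1/8,s^{2/3}\}$. Kahle, Tian and Wang \cite{KTW} filter by clique numbers instead. They tolerate larger $q$, up to a small constant, but obtain a factor of $3$ and need all balls of radius $r/2$ to have comparable mass.

\paragraph{Our work.}
Let every ball of radius $r$ have mass at least $\sigma$, and let $D(\cdot\|\cdot)$ be the relative entropy of two Bernoulli laws. Our results are stated in terms of
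\begin{equation}\label{eq:def}
\lambda=\frac{(1-p-q)^2}{1-(p-q)^2},\qquad
\Psi=\min_{0\le\theta\le1}\Big\{n\sigma D(\theta\|1-p)+\Big(n\sigma D(\theta\|q)-\ln\frac1\sigma\Big)_+\Big\}.
\end{equation}
None of them assumes that the measure is roughly uniform.
\begin{itemize}
\item \emph{Accuracy} (Theorem \ref{thm:main}). If $n\sigma\lambda\ge C\ln n$, where $C$ depends on $\eps$ and the doubling constant, we construct a graph $\tG\supseteq G^*$ with $d_{\tG}\le\dG\le\lceil(1+\eps)d_{\tG}\rceil$. The construction takes polynomial time if also $n\sigma^2(1-p-q)^2\ge Cq(1-q)$. The rounding cannot be removed (Theorem \ref{thm:factor}).
\item \emph{Sharp threshold} (Theorems \ref{thm:sharp} and \ref{thm:lower}). Let $n\sigma=\omega(\ln n)$. If $\Psi\ge(1+\delta)\ln n$, we construct an estimate $\hat d$ with $\dG\le\hat d\le\min\{6\dG,(1+\eps)\dG+6\}$. If $\Psi\le(1-\delta)\ln n$ and $\sigma\to0$, no procedure achieves any constant factor on the circle.
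\end{itemize}
For example, let $\sigma=n^{-1/3}$ and $p=q$. The theorem of \cite{PSTW} needs $p=O(n^{-2/9})$. We allow $p=\frac12-C'n^{-1/6}$ in polynomial time, and the limit for all procedures is $1-2p\sim n^{-1/3}\sqrt{(4/3)\ln n}$.

\paragraph{Remarks and discussion.}
Noise thresholds have been studied when the hidden space is known to be a circle. Cai, Liang and Rakhlin \cite{CLR} consider the Watts--Strogatz model, and Ding, Wu, Xu and Yang \cite{DWXY} find sharp thresholds for a hidden ring lattice of degree $n^{o(1)}$. Mao, Wein and Zhang \cite{MWZ1,MWZ2} study detection and average-case recovery for random points on a circle. Approximating a metric is a different task, since one misplaced vertex spoils it, and here the space is unknown. Huang, Jiradilok and Mossel \cite{HJM} find the optimal order of accuracy for denoising distances in general metric measure spaces. They need the edge probability to be bi-Lipschitz in the distance near $0$, whereas here it is constant near $0$.

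For each vertex $u$, we compute from $G-u$ a short list of possible neighborhoods, and then use the edges at $u$ to choose among them. Withholding vertices and testing them afterwards is standard in community detection \cite{HWX}. Searching for candidate sets and thinning them to a net appears in \cite{HJM}, and our stability test resembles the resilience criterion of \cite{SCV}. The lower bound moves one vertex at a time, as in \cite{ABH}. The main new difficulty is to build lists that are correct in \emph{every} part of an unknown, non-uniform space without losing a constant in the threshold. Lemma \ref{lem:windows} does this by showing that a local error would have to spread exponentially, which doubling forbids.

\section{Model for Perturbed Network}

Let $(X,d)$ be a compact geodesic metric space with closed balls $B(x,t)$. Let $\mu$ be an \emph{$L$-doubling} Borel probability measure on $X$, so that $0<\mu(B(x,2t))\le L\mu(B(x,t))$ for all $x$ and $t>0$.

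\begin{definition}[Network model \cite{PSTW}]
Let $V$ consist of $n$ points drawn independently from $\mu$. The graph $G^*_t$ joins distinct $u,v\in V$ when $d(u,v)\le t$. The \emph{true graph} is $G^*=G^*_r$. The \emph{observed graph} $G$ contains each edge of $G^*$ with probability $1-p$ and each other pair with probability $q$, independently.
\end{definition}

\paragraph{Problem statement and main results.}
Fix $0<\sigma\le\inf_x\mu(B(x,r))$, and put $N=n\sigma$ and $\ell=\ln(1/\sigma)$. Everything except $L$ may depend on $n$, which is assumed large. A \emph{procedure} receives $G$, the numbers $p,q,\sigma,L$ and the desired accuracy. It knows nothing else about $X$, $\mu$ or $r$. A function $\hat d$ is a \emph{$c$-approximation} if $\dG/c\le\hat d\le c\,\dG$ on all pairs. ``With high probability'' (w.h.p.) means with probability $1-o(1)$. The main results are Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:lower}.

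If $p+q=1$, then $G$ is independent of $G^*$. Complementing $G$ replaces $(p,q)$ by $(1-p,1-q)$ and preserves $\lambda$, $\Psi$ and the condition for polynomial time. We therefore assume
\[a:=1-p>q,\qquad \Delta:=a-q.\]

\paragraph{Geometry of the sample.}
Until the end of Section \ref{sec:critical} we rescale so that $r=1$, and constants may depend on $L$. Write
\[V(x,t)=V\cap B(x,t),\qquad \Gamma(x)=V(x,1),\qquad g(x)=|\Gamma(x)|.\]
The \emph{$\eta$-cells} are the Voronoi cells of a maximal set of points at mutual distances greater than $\eta/2$, with ties broken by a fixed order. Each has diameter at most $\eta$ and contains a ball of radius $\eta/4$. By doubling, each has mass at least $(\eta/2)^{O(1)}\sigma$, and a ball of radius $R\ge1$ meets at most $(2R/\eta)^{O(1)}$ of them. The three lemmas of this section are routine and are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:regular}
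There is $b=b(L)\ge1$ such that the following holds with $\varphi(t)=bt^{1/b}$. If $0<\eta\le1/2$ and $N\ge(2/\eta)^b\ln n$, then with probability $1-O(n^{-2})$ the sample is \emph{$\eta$-regular}, meaning that for all $x\in X$:
\begin{itemize}
\item[(R1)] $0<|V(x,t)|\le b(t/t')^b|V(x,t')|$ for $t\ge t'\ge\eta$;
\item[(R2)] $|V(x,1+t)\setminus V(x,1-t)|\le\varphi(t)g(x)$ for $\eta\le t\le1$;
\item[(R3)] $g(x)\ge(1-\varphi(\eta))N$.
\end{itemize}
\end{lemma}

We always take $\eta$ so small that $\varphi(\eta)\le1/4$. With $\alpha(t)=(t/3)^b/b$, (R1) gives
\begin{equation}\label{eq:alpha}
|V(y,t)|\ge\alpha(t)g(x)\qquad\text{if } d(x,y)\le2\text{ and }\eta\le t\le1.
\end{equation}
Every point of $X$ is within $\eta$ of a vertex. Subdividing a geodesic, as in \cite{PSTW}, therefore gives
\begin{equation}\label{eq:hops}
d(u,v)\le\dG(u,v)\le\max\{1,\lceil d(u,v)/(1-2\eta)\rceil\}.
\end{equation}

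\paragraph{Normalized observations.}
Let $M_{uv}=\mathbf 1[d(u,v)\le1]$. Let $Y_{uv}=(\mathbf 1[uv\in G]-q)/\Delta$ for $u\ne v$, let $Y_{uu}=1$, and put $\xi=Y-M$. Given the positions, the variables $\xi_{uv}$ are centered and independent over unordered pairs. For a set $F$ of pairs, $Y(F)$ and $\xi(F)$ denote sums over $F$.

\begin{lemma}\label{lem:tails}
Given the positions, $|\xi_{uv}|\le1/\lambda$ and $\mathrm{Var}\,\xi_{uv}\le1/(2\lambda)$. A sum of at most $f$ distinct variables $\xi_{uv}$, with any fixed signs, has absolute value at least $t>0$ with probability at most
\[2\min\big\{e^{-\lambda t^2/(f+t)},\ (ef/t)^{\lambda t}\big\}.\]
\end{lemma}

Let $\Psi(t)$ be the minimum in \eqref{eq:def} with $n\sigma$ replaced by $t$ and $\ell$ unchanged, so that $\Psi=\Psi(N)$.

\begin{lemma}\label{lem:KL}
(a) The number $h=1-\sqrt{aq}-\sqrt{(1-a)(1-q)}$ lies in $[\lambda/2,\lambda]$, and
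\[t\lambda-\ell\le\Psi(t)\le-2t\ln(1-\lambda).\]
(b) As $\kappa\uparrow1$, we have $D(z+\kappa(x-z)\|z)\ge(1-o(1))D(x\|z)$ uniformly in $x,z\in[0,1]$.
\end{lemma}

\section{Recovering the shortest path metric of $G^*$}\label{sec:recover}

We first estimate the neighborhood of every vertex, and then turn these estimates into a graph. Errors are measured in the Jaccard distance $J(S,S')=|S\triangle S'|/|S\cup S'|$, which is a metric on finite sets. Call $S\subseteq V$ a \emph{$\gamma$-copy} of $x\in X$ if $J(S,\Gamma(x))\le\gamma$. In that case each of $|S|$ and $g(x)$ is at least $1-\gamma$ times the other, and for $\gamma\le1/2$,
\begin{equation}\label{eq:copy}
|S\triangle\Gamma(x)|\le2\gamma\min\{|S|,g(x)\}.
\end{equation}
Put $m_0=\lceil30\ln n/\lambda\rceil$. The first lemma reduces the estimation of $\Gamma(u)$ to finding a short list that contains a good guess.

\begin{lemma}\label{lem:select}
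For each $u$, let $\cF_u$ be a nonempty list of at most $n^3$ subsets of $V$, computed from $G-u$. Let $\hG(u)\in\cF_u$ maximize $\sum_{w\in S}(Y_{uw}-\frac12)$ over $S\in\cF_u$. With probability $1-O(n^{-2})$, for all $u$,
\[|\hG(u)\triangle\Gamma(u)|\le3\min_{S\in\cF_u}|S\triangle\Gamma(u)|+8m_0.\]
\end{lemma}
\begin{proof}
Condition on the positions and on $G-u$, and let $e_S=|S\triangle\Gamma(u)|$. The score of $S$ minus that of $\Gamma(u)$ equals $-e_S/2$ plus a signed sum of $e_S$ variables $\xi_{uw}$. By Lemma \ref{lem:tails}, this sum exceeds $e_S/4+m_0$ in absolute value with probability at most $2e^{-\lambda m_0/5}\le2n^{-6}$. If this happens for no $u$ and $S$, then $-e_{\hG(u)}/4+m_0\ge-3e_S/4-m_0$ for all $S\in\cF_u$.
\end{proof}

\subsection{Lists by voting}

A \emph{voting rule of order $m$} assigns a set $S_A\subseteq V$ to some of the $m$-subsets $A\subseteq V$, in such a way that
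\begin{equation}\label{eq:vote}
\Big|S_A\setminus\bigcup_{v\in A}\Gamma(v)\Big|\le m,\qquad |S_A|\ge\Big|\bigcap_{v\in A}\Gamma(v)\Big|-2m.
\end{equation}
Say that $A$ \emph{elects} a vertex $w\notin A$ if $\sum_{v\in A}Y_{vw}\ge|A|/2$.

\begin{lemma}\label{lem:vote}
Let $m\ge m_0$. With probability $1-O(n^{-2})$ the following holds for every $u$. Assigning to each $m$-set $A\subseteq V\setminus\{u\}$ the set of vertices other than $u$ that it elects is a voting rule.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:tails}, we have $|\xi(A\times A')|<m^2/2$ for all disjoint $m$-sets $A,A'$, except with probability $2n^{2m}e^{-\lambda m^2/6}\le2n^{-3m}$. On this event $A$ elects fewer than $m$ vertices outside $\bigcup_A\Gamma(v)$. It also elects all but at most $m-1$ vertices of $\bigcap_A\Gamma(v)\setminus A$.
\end{proof}

\begin{lemma}\label{lem:list}
For $0<\gamma\le1/4$ there are $\eta\ge\gamma^{O(1)}$ and $1\le K\le\gamma^{-O(1)}$ with the following property. Let the sample be $\eta$-regular and let $u\in V$. From a voting rule of order $m$ one can compute a list of at most $n/m$ sets, each a $\gamma$-copy of a vertex. The list contains a $\gamma$-copy of every $x\in X$ for which $g(x)\ge Km$ and the rule is defined on all $m$-subsets of $V(x,\eta)\setminus\{u\}$.
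\end{lemma}
\begin{proof}
Let $\beta=\gamma/4$ and choose $\eta$ with $\varphi(\eta)=\beta/6$. If $A\subseteq V(x,\eta)$, then \eqref{eq:vote} and (R2) give $|S_A\setminus\Gamma(x)|\le\varphi(\eta)g(x)+m$ and $|S_A|\ge(1-\varphi(\eta))g(x)-2m$. Hence
\begin{equation}\label{eq:cluster}
|S_A\triangle\Gamma(x)|\le\beta g(x)/2+4m.
\end{equation}
Greedily color the $\eta$-cells with $\chi=(2/\eta)^{O(1)}$ colors, where $\chi$ depends only on $\eta$ and $L$, so that distinct cells of one color are more than $2$ apart.

Call $S\subseteq V$ \emph{stable} if $|S|\ge20m/\beta$ and there is a set $Z$ of $3\chi m$ vertices such that, for every $m$-set $A\subseteq Z$, the set $S_A$ is defined and $|S\triangle S_A|\le\beta|S|$. Put $K=\max\{4\chi/\alpha(\eta),20/\beta\}$. For $x$ as in the statement, \eqref{eq:alpha} lets us choose $Z\subseteq V(x,\eta)\setminus\{u\}$. Then \eqref{eq:cluster} shows that $\Gamma(x)$ is stable.

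Conversely, let $S$ be stable with witness $Z$. Suppose that every cell contains fewer than $m$ points of $Z$. Some color covers at least $3m$ points of $Z$. Take cells of that color one at a time until they cover at least $m$ points. They cover fewer than $2m$, so we obtain $m$-sets $A,A'\subseteq Z$ more than $2$ apart. By \eqref{eq:vote}, $|S_A\cap S_{A'}|\le2m$. But stability gives $|S_A\cap S_{A'}|\ge(1-2\beta)|S|>2m$, a contradiction.

Thus some $m$-set $A\subseteq Z$ lies in one cell. Fix a representative vertex in each of the at most $n/m$ cells that contain $m$ or more vertices. For the representative $v$ of the cell containing $A$, \eqref{eq:cluster} gives
\[|S\triangle\Gamma(v)|\le\beta|S|+\beta g(v)/2+4m\le2\beta|S\cup\Gamma(v)|.\]
So every stable set is a $2\beta$-copy of a representative.

Output a maximal family of stable sets at mutual Jaccard distances greater than $4\beta$. No two of them share a representative, and every stable set is within $4\beta=\gamma$ of one of them.
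\end{proof}

Apply the last two lemmas with $m=m_0$, add $\emptyset$ to each list, and use Lemma \ref{lem:select}. This gives the following.

\begin{cor}\label{cor:nbhd}
Let $\gamma,\eta,K$ be as in Lemma \ref{lem:list}, and let $N\ge(2/\eta)^b\ln n$. One can compute sets $\hG(u)$ such that, with probability $1-O(n^{-2})$, we have $|\hG(u)\triangle\Gamma(u)|\le6\gamma g(u)+11Km_0$ for all $u$.
\end{cor}

\subsection{Lists in polynomial time}

The search for stable sets is exhaustive. Under a spectral condition, a convex program can replace it. We use the following bound of Bandeira and van Handel \cite[Corollary 3.12 and Remark 3.13]{BvH}, applied to the symmetric dilation. Suppose that an $n\times n$ matrix has independent centered entries bounded by $\rho$, and that the variances in every row and column sum to at most $v$. Then its operator norm is $O(\sqrt v+\rho\sqrt{\ln n})$ with probability $1-O(n^{-2})$.

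\begin{lemma}\label{lem:spectral}
For $0<\gamma\le1/4$ there is $C\le\gamma^{-O(1)}$ with the following property. Let $N\lambda\ge C\ln n$ and $n\sigma^2\Delta^2\ge Cq(1-q)$. From $G-u$ one can compute in polynomial time a nonempty list of at most $n^2$ sets. With probability $1-O(n^{-2})$, for every $u$ this list contains a $\gamma$-copy of $u$.
\end{lemma}
\begin{proof}
Let $\zeta=\gamma/6$, and choose $\eta$ with $\varphi(\eta)=\zeta^2/4$. Put $\beta=\zeta\sqrt{\alpha(\eta)}/60$. Condition on an $\eta$-regular sample.

Let $\Lambda^*$ be the diagonal matrix with entries $\Lambda^*_v=N+g(v)/\ln n$. The entry $\xi_{vw}/\Lambda_v^*$ is bounded by $1/(C\ln n)$. If $M_{vw}=0$, its variance is at most $q(1-q)/(\Delta N)^2\le1/(Cn)$. If $M_{vw}=1$, its variance is at most
\[\frac{\ln n}{\lambda Ng(v)}\le\frac1{Cg(v)}\le\frac1{C\alpha(1)g(w)}.\]
So the variances in each row and column sum to $O(1/C)$. Apply the bound above to the upper and lower triangular parts separately. For $C$ large, $\|(\Lambda^*)^{-1}\xi\|\le\beta/2$ with probability $1-O(n^{-2})$. By Bernstein's inequality, with the same probability $|\sum_{w\ne u}\xi_{vw}|\le\frac14\Lambda^*_v\ln n$ for all $u,v$. Assume both events.

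Fix $u$, and restrict all matrices and vectors to $V\setminus\{u\}$. The observable weights $\Lambda_v=N+(\sum_{w\ne u}Y_{vw})_+/\ln n$ lie in $[\Lambda_v^*/2,3\Lambda_v^*/2]$, so $\|\Lambda^{-1}(Y-M)\|\le\beta$. By convex minimization to additive accuracy $\beta$, find a matrix $Q$ with entries in $[0,1]$ and $\|\Lambda^{-1}(Y-Q)\|\le2\beta$. The list consists of the sets
\[S_{vv'}=\{u\}\cup\{w\ne u:Q_{vw}Q_{v'w}\ge1/2\},\qquad v,v'\ne u.\]

Let $A=V(u,\eta)\setminus\{u\}$ and $g=g(u)$. Then $|A|\ge\alpha(\eta)g/2$, and $\Lambda_v\le6g$ for $v\in A$. Let $f$ and $f^*$ be the averages of the rows of $Q$ and $M$ indexed by $A$. Since $\|\Lambda^{-1}(Q-M)\|\le3\beta$,
\[\|f-f^*\|_2\le18\beta g/\sqrt{|A|}\le\zeta\sqrt g/2.\]
By (R2), $\|f^*-\mathbf 1_{\Gamma(u)}\|_2\le\zeta\sqrt g/2$. For independent uniform $v,v'\in A$ we therefore have
\[\mathrm E\sum_w|Q_{vw}Q_{v'w}-M_{uw}|=\sum_{w\notin\Gamma(u)}f_w^2+\sum_{w\in\Gamma(u)}(1-f_w^2)\le\zeta^2g+2\zeta g\le3\zeta g.\]
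Hence some pair has $|S_{vv'}\triangle\Gamma(u)|\le6\zeta g=\gamma g$.
\end{proof}

\subsection{From neighborhoods to the metric}

An estimated neighborhood may still contain many short-cuts and miss many true neighbors. The next lemma removes all long edges and restores all true ones.

\begin{lemma}\label{lem:repair}
For $0<\eps\le1$ there are $\gamma,\eta\ge(\eps/2)^{O(1)}$ with the following property. If the sample is $\eta$-regular and $\hG(u)$ is a $\gamma$-copy of $u$ for every $u$, then from these sets one can compute in polynomial time a graph $\tG$ with $G^*_1\subseteq\tG\subseteq G^*_{1+\eps}$.
\end{lemma}
\begin{proof}
Let $d(x,y)\le1$ and $2\eta\le t\le1$. Take $z$ on a geodesic from $y$ to $x$ with $d(y,z)=\min\{t/2,d(x,y)\}$. Then $B(z,t/2)\subseteq B(x,1)\cap B(y,t)$, so
\begin{equation}\label{eq:lens}
|\Gamma(x)\cap V(y,t)|\ge\alpha(t/2)g(x).
\end{equation}
Put $\tau=\alpha(\eps/2)/8$, and choose $t\le\eps$ with $\varphi(t)=\tau/2$. Let $\gamma=\min\{\tau/4,\alpha(t/2)/7\}$ and $\eta=t/2$. Call $v,w$ \emph{twins} if $J(\hG(v),\hG(w))\le\tau$. Join $u$ and $v$ in $\tG$ if $\hG(u)$ contains more than $2\gamma|\hG(u)|$ twins of $v$, or if the same holds with $u$ and $v$ exchanged.

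Suppose that $d(u,v)\le1$. By (R2), every $w\in V(v,t)$ has $J(\Gamma(v),\Gamma(w))\le\tau/2$, and so is a twin of $v$. By \eqref{eq:lens} and \eqref{eq:copy}, the number of these in $\hG(u)$ is at least $(\alpha(t/2)-2\gamma)g(u)>4\gamma g(u)\ge2\gamma|\hG(u)|$. So $uv\in\tG$.

Suppose that $\hG(u)$ contains more than $2\gamma|\hG(u)|$ twins of $v$. By \eqref{eq:copy}, one of them, $w$, lies in $\Gamma(u)$. Since $J(\Gamma(v),\Gamma(w))\le2\tau$,
\[|\Gamma(w)\setminus\Gamma(v)|\le4\tau g(w)<\alpha(\eps/2)g(w)\le|\Gamma(w)\cap V(u,\eps)|.\]
Thus $\Gamma(v)$ meets $V(u,\eps)$, and $d(u,v)\le1+\eps$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $L$ there is $c_L$ such that the following holds for $0<\eps\le1$ and $C=(2/\eps)^{c_L}$. If $n\sigma\lambda\ge C\ln n$, a procedure outputs a graph $\tG$ which, with probability $1-O(n^{-2})$, satisfies
\[G^*_r\subseteq\tG\subseteq G^*_{(1+\eps)r}\qquad\text{and}\qquad d_{\tG}\le\dG\le\lceil(1+\eps)d_{\tG}\rceil.\]
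If also $n\sigma^2(1-p-q)^2\ge Cq(1-q)$, the procedure runs in polynomial time.
\end{theorem}
\begin{proof}
Take $\gamma$ from Lemma \ref{lem:repair} for $\eps/2$. Apply Corollary \ref{cor:nbhd} with $\gamma/12$. Under the second condition, apply Lemmas \ref{lem:spectral} and \ref{lem:select} with $\gamma/12$ instead. Since $m_0\le62g(u)/C$, in both cases $\hG(u)$ is a $\gamma$-copy of $u$ once $c_L$ is large. Since $N\ge N\lambda\ge C\ln n$, the sample is regular at all the scales used, and at a scale $\eta\le\eps/8$.

Lemma \ref{lem:repair} now gives $G^*_1\subseteq\tG\subseteq G^*_{1+\eps/2}$. Hence $d_{\tG}\le\dG$ and $d\le(1+\eps/2)d_{\tG}$. Conclude by \eqref{eq:hops}, using $(1+\eps/2)/(1-\eps/4)\le1+\eps$.
\end{proof}

\paragraph{Discussion on the bounds of parameters.}
The metric $d_{\tG}$ is a $2$-approximation, and $\sqrt2\,d_{\tG}$ is a $\sqrt2$-approximation. Distances up to $1/\eps$ are correct to within one step.

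In the main theorem of \cite{PSTW} one may take $\sigma=s=\omega(\ln n/n)$, and $\lambda\ge\Delta^2\ge(5/8)^2$. There $q\le cs$, and their lower bound on the Jaccard threshold forces $c=O(\sqrt{sn})$. Both conditions of Theorem \ref{thm:main} thus hold throughout that range, even with some $\eps\to0$.

The second condition is the spectral threshold up to the constant $C$. On the circle, under some side conditions, low-degree polynomials cannot even weakly recover $G^*$ when $n\sigma^2\Delta^2/(q(1-q))\le n^{-\Omega(1)}$ \cite{MWZ1}.

\section{The critical case}\label{sec:critical}

In this section we fix $\delta,\eps\in(0,1]$ and assume
\[N=\omega(\ln n),\qquad\Psi\ge(1+\delta)\ln n.\]
The sample is w.h.p.\ $\eta$-regular for any constant $\eta$, and we use this freely. Lemma \ref{lem:KL}(a) gives $\Psi\le4N\lambda$ when $\lambda\le1/2$. Also, we may take $\theta=a$ in \eqref{eq:def} and use $\ell\le\ln n$. These two observations give
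\begin{equation}\label{eq:two}
N\lambda\ge\tfrac14\ln n,\qquad ND(a\|q)\ge2\ell+\delta\ln n.
\end{equation}
In particular $m_0\le m_1:=\lceil120N\rceil$. So Section \ref{sec:recover} already handles points whose degree is a large multiple of $N$.

We can also recognize such vertices. Apply Corollary \ref{cor:nbhd} with $\gamma=1/12$ to each $G-u$, which is an instance of the model on $n-1$ vertices. W.h.p.\ this estimates $g(v)$ within $g(v)/2+K_0N$ for all $u\ne v$, where $K_0$ is a constant. For $T\ge1$, let $V_u(T)$ be the set of $v\ne u$ whose estimate is at most $(2T+K_0)N$. With $T^+=4(T+K_0)$, w.h.p.
\begin{equation}\label{eq:light}
\{v\ne u:g(v)\le TN\}\subseteq V_u(T)\subseteq\{v:g(v)\le T^+N\}.
\end{equation}

For the remaining points we need a voting rule whose order is a small fraction of $N$. The union bound in Lemma \ref{lem:vote} fails at that order. We rescue it by confining the vote to a much smaller family of sets.

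\begin{lemma}\label{lem:windows}
Fix $T\ge1$ and $0<\zeta<1$. From $G-u$ one can compute a family $\cW_u$ of subsets of $V\setminus\{u\}$, closed under taking subsets, such that w.h.p.:
\begin{itemize}
\item[(a)] $\Gamma(x)\setminus\{u\}\in\cW_u$ for all $u\in V$ and all $x\in X$ with $g(x)\le TN$;
\item[(b)] every $\cW_u$ is contained in a family $\cC$ that depends only on the positions and has $|\cC|\le n^{2\zeta N}$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:two} and Lemma \ref{lem:KL}(b), there is a constant $0<\beta\le1/4$ with
\begin{equation}\label{eq:beta}
(1-2\beta)ND(a-\beta\Delta\|q)\ge2\ell+\tfrac\delta2\ln n.
\end{equation}
Choose an integer $R$ such that $T_1:=b(R+3)^bT$ satisfies $\zeta(1+\delta/8)^R>T_1$. Choose $\eta$ with $\varphi(2\eta)\le\beta/3$. Let the constant $H$ bound the number of $\eta$-cells meeting a ball of radius $R+1$. Put $\rho=\beta\zeta/8$.

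A \emph{pattern} consists of a set $P$ of at most $T_1N$ vertices, a \emph{level} in $\{0,\dots,R\}$ for each of them, and a graph $F$ on $P$, subject to two conditions:
\begin{itemize}
\item $P$ splits into at most $H$ classes so that adjacency of distinct vertices in $F$ depends only on their classes;
\item a vertex of level $j<R$ has at least $(1-\beta)N$ neighbors in $F$, and all its neighbors have level at most $j+1$.
\end{itemize}
There are $e^{O(N)}$ patterns on a given $P$. For $Z\subseteq P$, let $F(Z)$ be the set of edges of $F$ that meet $Z$. The pattern is \emph{accepted} if
\begin{equation}\label{eq:accept}
Y(F(Z))\ge|F(Z)|-\rho N^2\qquad\text{for all }Z\subseteq P.
\end{equation}
Let $\cW_u$ consist of all subsets of the level-$0$ sets of accepted patterns with $P\subseteq V_u(T_1)$. In the probability estimates below, the positions are fixed.

\emph{Proof of (a).} Give each $\eta$-cell the least level $j\ge0$ for which it meets $B(x,j+1)$. Let $P$ consist of the vertices other than $u$ in cells of level at most $R$, with the cells as classes. Join two vertices when all distances between their cells are at most $1$.

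For $v\in P$ we have $\Gamma(v)\subseteq V(x,R+3)$, a set of size at most $T_1N$. So $|P|\le T_1N$, and $P\subseteq V_u(T_1)$ by \eqref{eq:light}. If $v$ has level $j<R$, the cells of its neighbors lie in $B(x,j+2)$. Its neighbors include $V(v,1-2\eta)\setminus\{u,v\}$, which has at least $(1-\beta)N$ elements by (R2) and (R3). Thus we have a pattern, and its level $0$ contains $\Gamma(x)\setminus\{u\}$.

All edges of $F$ are true edges. By Lemma \ref{lem:tails}, \eqref{eq:accept} fails for a given $Z$ with probability $e^{-\Omega(\lambda N^2)}=e^{-\Omega(N\ln n)}$. As $x$ and $u$ vary we obtain $n^{O(1)}$ patterns, each with $e^{O(N)}$ sets $Z$. So w.h.p.\ all of them are accepted.

\emph{Proof of (b).} By \eqref{eq:light}, it suffices to consider patterns all of whose vertices have $g(v)\le T_1^+N$. Let $0<\kappa\le\beta/2$ be a small constant. Call $v\in P$ \emph{stray} if $|\Gamma(v)\cap P|\le\kappa N$.

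Take a maximal set of non-stray vertices at mutual distances greater than $2$. Their neighborhoods are disjoint, so there are at most $T_1/\kappa$ of them. Hence the non-stray vertices are covered by at most $T_1/\kappa$ sets $V(v,2)$, each of size $O(N)$. The set of non-stray vertices therefore belongs to a family $\mathcal A$ of size $n^{O(1)}e^{O(N)}=e^{O(N)}$ that depends only on the positions.

Let $Z_j$ be the set of stray vertices of level at most $j$, and let $z_j=|Z_j|$. We claim that w.h.p., in every accepted pattern and for every $j<R$,
\begin{equation}\label{eq:grow}
z_j\ge\zeta N\quad\Longrightarrow\quad z_{j+1}>(1+\delta/8)z_j.
\end{equation}
Suppose that $z_j\ge\zeta N$. Split $F(Z_j)$ into the set $F_1$ of true edges and the set $F_0$ of true non-edges. Then
\[|F_1|\le\kappa Nz_j\le\kappa T_1N^2,\qquad |F_0|\ge(1-2\beta)Nz_j/2\ge\zeta N^2/4.\]
By Lemma \ref{lem:tails} and \eqref{eq:two}, for small $\kappa$,
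\[\Pb\big[|\xi(F_1)|\ge\rho N^2\big]\le2(e\kappa T_1/\rho)^{\lambda\rho N^2}\le2n^{-3T_1N}.\]
There are at most $n^{2T_1N}$ choices of a pattern and $j$, so w.h.p.\ this event never occurs. Acceptance then implies $Y(F_0)\ge|F_0|-2\rho N^2\ge(1-\beta)|F_0|$. For a fixed set $F_0$, the Chernoff bound and \eqref{eq:beta} show that this has probability at most
\[\exp\big(-|F_0|D(a-\beta\Delta\|q)\big)\le\exp\big(-z_j(\ell+\tfrac\delta4\ln n)\big).\]

Every edge of $F(Z_j)$ has both ends at level at most $j+1$. So $F_0$ is determined by the non-stray set, the set $Z_{j+1}$, the classes and levels of the vertices in these two sets, and the adjacency of classes. Note that $\binom nz\le e^{z\ell}(eN/z)^z\le e^{z\ell+N}$. For given values of $z_j$ and $z_{j+1}\le(1+\delta/8)z_j$, the number of possible sets $F_0$ is thus at most
\[\exp\big(z_j(\ell+\tfrac\delta8\ln n)+O(N)\big).\]
The union bound, summed also over $j,z_j,z_{j+1}$, is at most $\exp(-\frac{\delta\zeta}8N\ln n+O(N))=o(1)$. This proves \eqref{eq:grow}.

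If $z_0\ge\zeta N$, then \eqref{eq:grow} gives $z_R>T_1N\ge|P|$, which is impossible. So every member of $\cW_u$ is a subset of a member of $\mathcal A$ together with fewer than $\zeta N$ further vertices. Let $\cC$ be the family of all such sets. Its size is at most $e^{O(N)}(n+1)^{\zeta N}\le n^{2\zeta N}$.
\end{proof}

\begin{lemma}\label{lem:complete}
Fix $0<\gamma\le1/4$. From $G-u$ one can compute a list $\cF_u$ such that w.h.p.\ the following holds for all $u$. The list has $O(1/\sigma)$ members, each member is a $\gamma$-copy of a vertex, and every $x\in X$ has a $\gamma$-copy in the list.
\end{lemma}
\begin{proof}
Take $\eta$ and $K$ from Lemma \ref{lem:list}. Lemmas \ref{lem:vote} and \ref{lem:list} with order $m_1$ give a list that serves every $x$ with $g(x)\ge Km_1$.

For the other points, let $m=\lfloor N/(2K)\rfloor$ and $T_0=242K$. Apply Lemma \ref{lem:windows} with $T=T_0^+$ and $\zeta=10^{-3}K^{-2}$. For each $m$-set $A\in\cW_u$ with $A\subseteq V_u(T_0)$, let $S_A$ be a largest member of $\cW_u$ all of whose vertices are elected by $A$.

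By \eqref{eq:two}, $\lambda m^2/6\ge N\ln n/(216K^2)$, so $2|\cC|^2e^{-\lambda m^2/6}=o(1)$. Hence w.h.p.\ $|\xi(A\times A')|<m^2/2$ for all disjoint $m$-sets $A,A'\in\cC$. Since subsets of $S_A$ lie in $\cC$, the first condition in \eqref{eq:vote} follows. By \eqref{eq:light} and Lemma \ref{lem:windows}(a), the set $\bigcap_A\Gamma(v)\setminus(A\cup\{u\})$ belongs to $\cW_u$. So all but at most $m-1$ of its vertices are elected, and those form a member of $\cW_u$. This gives the second condition in \eqref{eq:vote}, and we have a voting rule.

Let $g(x)<Km_1$. Every $v\in V(x,\eta)$ has $g(v)\le2g(x)\le T_0N$, and $V(x,\eta)\setminus\{u\}\in\cW_u$. So the rule is defined on all $m$-subsets of this set. Also $g(x)\ge N/2\ge Km$. Lemma \ref{lem:list} gives a second list that serves all these $x$. Let $\cF_u$ be the union of the two lists.
\end{proof}

\begin{theorem}\label{thm:sharp}
Fix $L$ and $\delta,\eps\in(0,1]$. If $n\sigma=\omega(\ln n)$ and $\Psi\ge(1+\delta)\ln n$, a procedure outputs a function $\hat d$ which w.h.p.\ satisfies
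\[\dG\le\hat d\le\min\{6\dG,\ (1+\eps)\dG+6\}.\]
In particular, $\hat d/\sqrt6$ is a $\sqrt6$-approximation.
\end{theorem}
\begin{proof}
Choose a small constant $\beta$ with $1/\beta$ an integer, and then a much smaller constant $\gamma$. Take the lists of Lemma \ref{lem:complete}. Say that $S$ and $S'$ \emph{overlap} if $|S\cap S'|>2\gamma(|S|+|S'|)$. For $\gamma$-copies $S,S'$ of $x,x'$,
\begin{equation}\label{eq:overlap}
d(x,x')\le2-\eps\ \Longrightarrow\ S,S'\text{ overlap}\ \Longrightarrow\ \Gamma(x)\cap\Gamma(x')\ne\emptyset.
\end{equation}
The second implication follows from \eqref{eq:copy}. For the first, the ball of radius $\eps/2$ about a midpoint contains at least $\alpha(\eps/2)\max\{g(x),g(x')\}$ vertices of $\Gamma(x)\cap\Gamma(x')$, so $\gamma<\alpha(\eps/2)/12$ suffices.

Let $y_u(S)$ be the average of $Y_{uw}$ over $w\in S$. Call $S\in\cF_u$ a \emph{candidate} for $u$ if $y_u(S)>y_u(S')$ for every $S'\in\cF_u$ that does not overlap $S$. Any two candidates for $u$ overlap. For the analysis, fix a $\gamma$-copy $S_u\in\cF_u$ of $u$, chosen from the positions and $G-u$.

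\emph{Step 1: w.h.p.\ every $S_u$ is a candidate for $u$.}
Condition on regular positions and on $G-u$, such that $\cF_u$ is as in Lemma \ref{lem:complete}. We bound the failure probability by $o(1/n)$. Call a member of $\cF_u$ that does not overlap $S_u$ a \emph{rival}. Define the \emph{core} of $S_u$ to be $S_u^\circ=S_u\cap\Gamma(u)\setminus\{u\}$, and the core of a rival $S$ to be $S^\circ=S\setminus\Gamma(u)$.

Each core omits at most a fraction $\gamma'=18\gamma/\alpha(1)$ of its set. For $S_u$, and for a rival that copies a vertex farther than $2$ from $u$, this follows from \eqref{eq:copy}. Any other rival $S$ has $|S_u|\le4|S|/\alpha(1)$ by \eqref{eq:alpha}, and $|S\cap\Gamma(u)|\le2\gamma|S|+4\gamma|S_u|\le\gamma'|S|$. By (R3), all cores have at least $(1-\beta)N$ elements.

For each of these sets $S$, Lemma \ref{lem:tails} and \eqref{eq:two} give, for small $\gamma$,
\[\Pb\big[|\xi(\{u\}\times(S\setminus S^\circ))|\ge\beta|S|\big]\le2(e\gamma'/\beta)^{\lambda\beta|S|}\le2n^{-4}.\]
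Exclude these $O(n)$ events, and write $[y]=\min\{1,y_+\}$. Then $|[y_u(S)]-[y_u(S^\circ)]|\le\beta+2\gamma'\le2\beta$. So if $S_u$ is not a candidate, there are $y\in\{0,\beta,2\beta,\dots,1\}$ and a rival $S$ with
\[[y_u(S_u^\circ)]\le y,\qquad [y_u(S^\circ)]\ge y^-:=(y-5\beta)_+.\]
The core of $S_u$ is disjoint from the cores of all rivals. Hence the first event is independent of the event that some rival satisfies the second. Put $\theta=q+y\Delta$ and $\theta^-=q+y^-\Delta$. Apply the Chernoff bound, and a union bound over the $O(e^\ell)$ rivals. For a given $y$ the probability is $O(e^{-E})$, where
\[E=(1-\beta)ND(\theta\|a)+\big((1-\beta)ND(\theta^-\|q)-\ell\big)_+.\]
Use Lemma \ref{lem:KL}(b) with $\kappa\ge1-10\beta$. If $y\le1/2$, it lets us replace $\theta$ by $\theta^-$ in the first divergence. If $y>1/2$, it lets us replace $\theta^-$ by $\theta$ in the second. In both cases $E\ge(1-\beta')\Psi-\beta'\ell$, where $\beta'\to0$ as $\beta\to0$. For small $\beta$ this is at least $(1+\delta/2)\ln n$, which completes Step 1.

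\emph{Step 2: the estimate.}
For $u\ne v$, let $k\ge1$ be least such that there are sets $A_0,\dots,A_k\in\bigcup_w\cF_w$ in which $A_0$ is a candidate for $u$, $A_k$ is a candidate for $v$, and consecutive sets overlap. Set $\hat d(u,v)=2k+4$ and $\hat d(u,u)=0$.

In the sequence $S_u,A_0,\dots,A_k,S_v$, consecutive sets overlap and each set copies a vertex. By \eqref{eq:overlap}, $\dG(u,v)\le2(k+2)=\hat d(u,v)$. Conversely, cut a geodesic from $u$ to $v$ into $\lceil\dG(u,v)/(2-\eps)\rceil$ equal pieces. Copies of the division points, starting with $S_u$ and ending with $S_v$, form an admissible sequence by \eqref{eq:overlap}. So $k\le\min\{\dG(u,v),\ (1+\eps)\dG(u,v)/2+1\}$.
\end{proof}

\paragraph{Discussion on the threshold.}
The equation $\Psi=\ln n$ takes a simple form in three cases:
\[
\begin{array}{ll}
\text{deletion only } (q=0): & N\ln(1/p)=\ln n;\\[2pt]
\text{insertion only } (p=0): & N\ln(1/q)=\ln(n/\sigma);\\[2pt]
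\text{symmetric noise } (p=q): & N\ln\frac1{4p(1-p)}=\ln(n/\sigma).
\end{array}
\]
The minimizers are $\theta=0$, $1$ and $1/2$ respectively.

\section{Limits of recovery}

In this section $X$ is the circle of length $1$ with the uniform measure, and $r=\sigma/2$. Thus $L=2$, and every ball of radius $r$ has mass $\sigma$. The procedure may know all of this.

\begin{theorem}\label{thm:lower}
Fix $0<\delta<1$ and $c\ge1$. Suppose that $\sigma\to0$, $n\sigma=\omega(\ln n)$ and $\Psi\le(1-\delta)\ln n$. Then every procedure outputs a $c$-approximation of $\dG$ with probability $o(1)$.
\end{theorem}
\begin{proof}
Let $\beta=\delta/16$ and $k=\lfloor1/((c^2+3)r)\rfloor$, so that $k-1=\Omega(e^\ell)$. Fix a set $U$ of $\lceil n^{1-\delta/4}\rceil$ vertices, and call the others \emph{anchors}. Reveal the positions of the anchors. By Chernoff bounds, w.h.p.\ every arc of radius $r$ contains between $1$ and $(1+\beta)N$ anchors. Fix such anchor positions.

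Reveal also the position of each $u\in U$ modulo $1/k$. What remains unknown is an independent uniform index $j_u\in\mathbb Z_k$ for each $u\in U$. The $k$ possible positions of $u$ are the centers of disjoint arcs of radius $r$. An anchor $w$ in the correct arc has $\dG(u,w)=1$, and an anchor in another arc has $\dG(u,w)>c^2$. So a $c$-approximation determines all the indices. We show that they cannot be guessed.

Let $t=\lceil\max\{(1+\beta)N,\sqrt{\ln n}/\lambda\}\rceil$. Then $t\Delta\ge t\lambda\to\infty$, and
\begin{equation}\label{eq:Psit}
\Psi(t)\le(1-3\delta/4)\ln n.
\end{equation}
Indeed, if the first term attains the maximum, then $\Psi(t)\le(1+2\beta)\Psi+2\beta\ell$. Otherwise $\lambda\to0$, and $\Psi(t)=O(\sqrt{\ln n})$ by Lemma \ref{lem:KL}(a).

The pairs between $u$ and the anchors in its $j$th arc are coins of bias $a$ if $j=j_u$, and of bias $q$ otherwise. Give the procedure further independent coins of the same bias, so that it has exactly $t$ for each $(u,j)$. Let $Z_{u,j}$ be the number of heads. Call $u$ \emph{confusable} if $Z_{u,j}\ge Z_{u,j_u}$ for some $j\ne j_u$. These events are independent, and for every integer $z$ their common probability satisfies
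\begin{equation}\label{eq:pi}
\pi\ge\Pb[\Bin(t,a)\le z]\cdot\tfrac12\min\{1,(k-1)\Pb[\Bin(t,q)\ge z]\}.
\end{equation}

Let $\theta\in[q,a]$ attain $\Psi(t)$. We use the inequality
\[\Pb[\Bin(t,x)\le z]\ge\Phi\Big(\mathrm{sgn}(z-tx)\sqrt{2tD(z/t\|x)}\Big)\]
from \cite{ZS}, and its mirror image for upper tails. Here $0<x<1$, $z\in\{0,\dots,t\}$, and $\Phi$ is the standard normal distribution function. (If $q=0$ or $a=1$, then $\theta=0$ or $\theta=1$ respectively, and the corresponding tail below equals $1$.)

If $\theta\le(a+q)/2$, take $z=\lfloor t\theta\rfloor$. This rounding only helps the upper tail of $\Bin(t,q)$. Since $t\Delta\to\infty$, Lemma \ref{lem:KL}(b) gives $D(z/t\|a)\le(1+o(1))D(\theta\|a)$. If $\theta>(a+q)/2$, take $z=\lceil t\theta\rceil$ and argue symmetrically. Both $tD(\theta\|a)$ and $tD(\theta\|q)$ are at most $2\ln n$, and $\Phi(-\sqrt{2x})=\Omega(e^{-x}/\sqrt{1+x})$. So \eqref{eq:Psit} and \eqref{eq:pi} give $\pi\ge n^{-o(1)}e^{-\Psi(t)}\ge n^{-1+\delta/2}$. W.h.p.\ there are at least $n^{\delta/4}/2$ confusable vertices.

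For a confusable $u$, move $j_u$ to the next index in cyclic order that witnesses this. Since $a>q$, the likelihood of the coins does not decrease. Let $R_u$ be the factor by which the likelihood of the observations inside $U$ changes. Let $t_u$ be the number of other vertices of $U$ in the old and new arcs. The move changes the biases of $t_u$ pairs inside $U$. Given all positions and coins, Lemma \ref{lem:KL}(a) therefore gives
\[\Pb[R_u<1/4]\le4\,\mathrm E(1-\sqrt{R_u})^2\le8\big(1-(1-h)^{t_u}\big)\le8\lambda t_u.\]
The array $(Z_{u,j_u+i})_{u,i}$ is independent of the positions of $U$. Given this array, $t_u$ has mean at most $2\sigma|U|$. Moreover $N\lambda\le\Psi+\ell\le2\ln n$, so $\lambda\sigma|U|=o(1)$. By Markov's inequality, w.h.p.\ at least half of the confusable vertices have $R_u\ge1/4$.

Consequently, w.h.p.\ the posterior probability of the true index vector is at most $\tau=16n^{-\delta/4}$. The probability that a guess is correct and has posterior probability at most $\tau$ is at most $\tau$. So every guess is correct with probability $o(1)$.
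\end{proof}

By Lemma \ref{lem:KL}(a), the condition on $\Psi$ holds whenever $N\lambda\le\frac15\ln n$. The first condition of Theorem \ref{thm:main} is thus optimal up to the constant $C$. Some hypothesis like $\sigma\to0$ is needed, since for fixed $\sigma$ the diameter of $G^*$ is bounded.

Finally, the factors $2$ and $\sqrt2$ given by Theorem \ref{thm:main} are best possible at any fixed positive noise level.

\begin{theorem}\label{thm:factor}
Let $1/n<\sigma\le1/2$ and $p+q<1$. For large $n$, every procedure fails to determine $G^*$ with probability at least $(p+q)/60$. The same bound holds for producing a $c$-approximation with $c<\sqrt2$, or an integer-valued one with $c<2$.
\end{theorem}
\begin{proof}
Such an approximation separates $\dG=1$ from $\dG\ge2$, so it determines $G^*$. Reveal all positions except that of one vertex $u$. Consider the $2(n-1)$ points at distance $r$ from a revealed vertex. Call one of them \emph{isolated} if no other lies within $1/n$ of it. Each is isolated with probability at least $(1-4/n)^{n-2}$.

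The intervals of length $1/(2n)$ on the two sides of the isolated points are disjoint. Placing $u$ on one side or the other gives two true graphs that differ in one edge. The corresponding laws of $G$ have total variation distance $1-p-q$, so the two error probabilities sum to at least $p+q$. The total error probability is at least $(1-1/n)(1-4/n)^{n-2}(p+q)$, and $e^{-4}>1/60$.
\end{proof}

\section{Concluding remarks}

The threshold $\Psi=\ln n$ is sharp for constant-factor recovery over the class of doubling geodesic spaces. A particular space may be easier than the circle. For the finer guarantee of Theorem \ref{thm:main}, we have determined the order of the threshold for fixed $\eps$ and $L$, but not its constant. Our procedures are given $p,q,\sigma$ and $L$, and outside the polynomial-time range of Theorem \ref{thm:main} they use exhaustive search. The low-degree bounds of \cite{MWZ1} suggest that no efficient procedure exists far below the spectral threshold.

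\begin{thebibliography}{99}\small\itemsep0pt
\bibitem{ABH} E. Abbe, A. S. Bandeira and G. Hall. Exact recovery in the stochastic block model. \emph{IEEE Trans. Inform. Theory} 62 (2016).
\bibitem{BvH} A. S. Bandeira and R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.} 44 (2016), 2479--2506.
\bibitem{Buckley} S. M. Buckley. Is the maximal function of a Lipschitz function continuous? \emph{Ann. Acad. Sci. Fenn. Math.} 24 (1999), 519--528.
\bibitem{CLR} T. T. Cai, T. Liang and A. Rakhlin. On detection and structural reconstruction of small-world random networks. arXiv:1604.06474.
\bibitem{DWXY} J. Ding, Y. Wu, J. Xu and D. Yang. Consistent recovery threshold of hidden nearest neighbor graphs. arXiv:1911.08004.
\bibitem{HWX} B. Hajek, Y. Wu and J. Xu. Information limits for recovering a hidden community. \emph{IEEE Trans. Inform. Theory} 63 (2017), 4729--4745.
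\bibitem{HJM} H. Huang, P. Jiradilok and E. Mossel. Denoising distances in metric measure spaces. arXiv:2606.18301.
\bibitem{KTW} M. Kahle, M. Tian and Y. Wang. Local cliques in ER-perturbed random geometric graphs. arXiv:1810.08383.
\bibitem{MWZ1} C. Mao, A. S. Wein and S. Zhang. Detection-recovery gap for planted dense cycles. arXiv:2302.06737.
\bibitem{MWZ2} C. Mao, A. S. Wein and S. Zhang. Information-theoretic thresholds for planted dense cycles. arXiv:2402.00305.
\bibitem{PSTW} S. Parthasarathy, D. Sivakoff, M. Tian and Y. Wang. A quest to unravel the metric structure behind perturbed networks. \emph{SoCG 2017}, 53:1--53:16. arXiv:1703.05475.
\bibitem{ZS} A. A. Serov and A. M. Zubkov. A full proof of universal inequalities for the distribution function of the binomial law. arXiv:1207.3838.
\bibitem{SCV} J. Steinhardt, M. Charikar and G. Valiant. Resilience: a criterion for learning in the presence of arbitrary outliers. \emph{ITCS 2018}.
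\bibitem{WS} D. J. Watts and S. H. Strogatz. Collective dynamics of `small-world' networks. \emph{Nature} 393 (1998), 440--442.
\end{thebibliography}

\appendix
\section{Proofs of the preliminary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
We use the annular decay property of doubling measures on geodesic spaces \cite{Buckley}. It states that there is $b_0=b_0(L)$ such that, for all $x$, $R>0$ and $0<t<1$,
\[\mu\big(B(x,R)\setminus B(x,(1-t)R)\big)\le b_0t^{1/b_0}\mu(B(x,R)).\]
For large $b$, every $(\eta/2)$-cell has expected occupancy at least $9\eta^{-2}\ln n$, and so there are at most $n$ cells. By Chernoff bounds, with probability $1-O(n^{-2})$ every cell contains between $1-\eta$ and $1+\eta$ times its expected number of vertices.

On this event $|V(x,t)|\ge(1-\eta)n\mu(B(x,t-\eta/2))$. Also, the number of vertices in any set is at most $(1+\eta)n$ times the mass of its $\eta/2$-neighborhood. Now (R1) follows from doubling, and (R2) and (R3) follow from annular decay and doubling, after enlarging $b$.
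\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tails}]
Let $w=(a+q)(2-a-q)=1-(p-q)^2$, so that $\lambda=\Delta^2/w$. Both factors of $w$ are at least $\Delta$, and one is at least $1$. Hence $\lambda\le\Delta$ and $|\xi_{uv}|\le1/\Delta\le1/\lambda$. By concavity, $a(1-a)+q(1-q)\le w/2$, which gives the variance bound. The two tail bounds are now the inequalities of Bernstein and Bennett.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:KL}]
(a) We have
\[h=\frac{\Delta^2}2\Big(\frac1{(\sqrt a+\sqrt q)^2}+\frac1{(\sqrt{1-a}+\sqrt{1-q})^2}\Big),\qquad
\lambda=\frac{\Delta^2}2\Big(\frac1{a+q}+\frac1{2-a-q}\Big).\]
So $\lambda/2\le h\le\lambda$. The minimum over $\theta$ of $D(\theta\|a)+D(\theta\|q)$ is $-2\ln(1-h)$. It is attained at $\theta=\sqrt{aq}/(1-h)$ when $h<1$. Since $x-\ell\le(x-\ell)_+\le x$ for $x\ge0$, the bounds on $\Psi(t)$ follow.

(b) For $z\in\{0,1\}$ the two divergences are both zero or both infinite. Otherwise, with $\phi(y)=y\ln y-y+1$,
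\[D(x\|z)=z\,\phi\Big(\frac xz\Big)+(1-z)\,\phi\Big(\frac{1-x}{1-z}\Big).\]
The ratio $\phi(1+\kappa(y-1))/\phi(y)$ extends continuously to $y\in[0,\infty]$, with value $\kappa^2$ at $1$ and $\kappa$ at $\infty$. It increases pointwise to $1$ as $\kappa\uparrow1$. By Dini's theorem the convergence is uniform.
\end{proof}

\end{document}
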